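# A Pfaffian formula for groves with arbitrary boundary connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Wilson proved that the normalized probability of a tripartite pairing in a random grove is a Pfaffian in the response matrix. We extend this to every non-crossing partition, with blocks of any size. If the partition needs $p\ge3$ contiguous colours, its normalized probability is the constant term of one explicit normalized Pfaffian in $p-3$ auxiliary variables. The case $p=3$ contains the Kenyon–Wilson theorem. The formula counts groves of a given type in polynomial time for each fixed $p$. We also prove that this counting problem is #P-hard for unbounded $p$, and that our exponent $O(p)$ is optimal under the counting exponential time hypothesis.

## 1. Introduction

A *network* is a finite loopless graph embedded in a disc, with real edge conductances $\gamma_e$ and with *nodes* $1,\dots,n$ in order on the boundary ($n\ge2$). A *grove* is a spanning forest in which every tree contains a node. It induces a non-crossing partition of the nodes, called its *type*. Its weight is the product of its conductances.

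Let $Z_\sigma$ be the total weight of the groves of type $\sigma$, and let $Z_{\rm unc}=Z_{1|2|\cdots|n}$. We assume $Z_{\rm unc}\neq0$. This is automatic if the conductances are positive and every component contains a node.

Let $\Delta$ be the Laplacian, $\partial$ the set of nodes and $I$ the set of other vertices. The matrix-tree theorem gives $\det\Delta_{II}=Z_{\rm unc}$. With the sign convention of [KW2], the *response matrix* is
$$L=-\Delta_{\partial\partial}+\Delta_{\partial I}\Delta_{II}^{-1}\Delta_{I\partial}.$$
It is symmetric with zero row sums. We study the normalized probability $Z_\sigma/Z_{\rm unc}$.

### 1.1 Previous results

Formulas using a single determinant or Pfaffian were known for at most three contiguous colour classes.

- Curtis, Ingerman and Morrow [CIM] and Fomin [F] gave a determinant for two colours.
- Kenyon and Wilson [KW2, Theorem 3.1] gave a Pfaffian for tripartite pairings. For tripods they gave a triple sum of Pfaffians, which they later reduced to one Pfaffian [KW5].
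- For double dimers, the tripartite determinant is [KW2, Theorem 6.1]. Jenne [J] extended it to more general black/white arrangements of the nodes.

For arbitrary $\sigma$, the ratio $Z_\sigma/Z_{\rm unc}$ is an integer polynomial in $L$ [KW1] and a linear combination of minors of $L$ [KW4]. For pairings, the coefficients of the minors count Dyck tilings up to sign [KW3]. These expansions have exponentially many terms in general. Recently Kogan [Ko, §3] showed that an $\mathrm{SL}_2$-invariant Pfaffian in $L$ has the normalized pairing probabilities as its coordinates in the Temperley–Lieb basis.

To my knowledge, no single-Pfaffian formula for general partitions was known. I also know of no earlier polynomial-time algorithm for every fixed number of colours, and no hardness theorem for this problem.

### 1.2 The formula

**Singletons.** If $\{i\}$ is a block of $\sigma$, add a new node next to $i$, join it to $i$ by a unit edge, and put it in the block of $i$. This changes neither $Z_\sigma$ nor $Z_{\rm unc}$. Its effect on $L$ is to subtract the Laplacian of the new edge. So we may assume that $\sigma$ has no singletons.

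**Colours.** A *proper $p$-colouring* of $\sigma$ is a weakly increasing surjection $\chi:\{1,\dots,n\}\to\{1,\dots,p\}$ that is injective on each block. If we allow cyclic relabelling of the nodes, the least possible $p$ is
$$p(\sigma)=\#\{i\in\mathbb Z/n:\ i\text{ and }i+1\text{ lie in the same block}\}.$$
Indeed, the colour must change at each such pair. These changes suffice, because each boundary arc between two elements of a block contains such a pair. Tripartite partitions have $p(\sigma)\le3$.

**The matrix.** Fix a proper $p$-colouring. Take variables $\zeta_1,\dots,\zeta_p$ and put $z_i=\zeta_{\chi(i)}$.

Call a node $b$ *middle* if it is neither the least nor the greatest element of its block. Let $b^-<b<b^+$ be its neighbours in that block, and define the tent function
$$h_b(k)=\begin{cases}(z_k-z_{b^-})/(z_b-z_{b^-})&b^-\le k\le b,\\ (z_{b^+}-z_k)/(z_{b^+}-z_b)&b\le k\le b^+,\\ 0&\text{otherwise.}\end{cases}$$
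In the list $1,\dots,n$, insert a new index $b^*$ immediately before each middle node $b$. Let $S_\sigma$ be the antisymmetric matrix on this list with entries
$$S_{ij}=(z_j-z_i)L_{ij},\qquad S_{i\,b^*}=\sum_k L_{ik}h_b(k),\qquad S_{a^*b^*}=0.$$
Put
$$R_\sigma=\frac{\operatorname{Pf}S_\sigma}{\prod_{B\in\sigma}(z_{\max B}-z_{\min B})}.$$

**The variables.** Regard the colours as the vertices of a convex $p$-gon (a single edge if $p=2$). For each block $b_1<\dots<b_k$, draw the chords $\chi(b_r)\chi(b_{r+1})$ for $1\le r<k$, and the chord $\chi(b_1)\chi(b_k)$. These chords form a non-crossing multigraph $D_\sigma$. Choose any triangulation $T$ containing all of them.

Define vectors recursively by
$$V_1=(1,0),\qquad V_p=(1,1),\qquad V_b=V_a+x_bV_c\quad\text{for each triangle }a<b<c\text{ of }T.\tag{1}$$
Set $x_b=1$ for the triangle on the side $1p$. The remaining $\max(p-3,0)$ quantities $x_b$ are independent variables. Write $\operatorname{CT}$ for the constant term in these variables. For positive $x$, the slopes of $V_1,\dots,V_p$ are strictly increasing.

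**Theorem 1.** *Substitute the slope of $V_a$ for $\zeta_a$. Then $R_\sigma$ is a Laurent polynomial in $x$, and*
$$\boxed{\ \frac{Z_\sigma}{Z_{\rm unc}}=\operatorname{CT}\,R_\sigma.\ }$$

For example, if $\sigma=123$, then $h_2$ is the indicator of node $2$. The indices are $1,2^*,2,3$, and
$$\operatorname{Pf}S_\sigma=(z_3-z_1)(L_{12}L_{23}-L_{13}L_{22})=(z_3-z_1)(L_{12}L_{23}+L_{12}L_{13}+L_{13}L_{23}).$$

A pairing has no middle nodes, so the formula simplifies. Put $\lambda_{ij}=\det(V_{\chi(i)},V_{\chi(j)})$. The product $x^\sigma=\prod_{\{i<j\}\in\sigma}\lambda_{ij}$ is a monomial in $x$, and $[x^\sigma]$ will denote extraction of its coefficient.

**Corollary 2.** *For every non-crossing pairing $\sigma$,*
$$Z_\sigma/Z_{\rm unc}=[x^\sigma]\operatorname{Pf}\,(\lambda_{ij}L_{ij}).\tag{2}$$
*In the double-dimer model, with the normalized probability $\widehat\Pr$ and the boundary measurements $X_{ij}$ of [KW2, §1.2],*
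$$\widehat\Pr(\sigma)=[x^\sigma]\det\big(\lambda_{\min(i,j),\max(i,j)}X_{ij}\big)^{i=1,3,\dots,n-1}_{j=\sigma(1),\sigma(3),\dots,\sigma(n-1)}.\tag{3}$$

For $p=3$ and $i<j$, we have $\lambda_{ij}=1$ if the colours differ and $\lambda_{ij}=0$ otherwise. In that case (2) and (3) are exactly Theorems 3.1 and 6.1 of [KW2].

For four colours $R,G,B,Y$, rotate the colours so that $\sigma$ has no $GY$ pair. If $\sigma$ has $k$ pairs coloured $RG$, then (2) reads as follows, with only the upper triangle shown:
$$\frac{Z_\sigma}{Z_{\rm unc}}=[x^k]\operatorname{Pf}\begin{pmatrix}0&xL_{RG}&L_{RB}&L_{RY}\\&0&L_{GB}&(1+x)L_{GY}\\&&0&L_{BY}\\&&&0\end{pmatrix}.$$

### 1.3 Sharpness

A formula of the original Kenyon–Wilson form cannot hold for any further pairing.

**Proposition 3.** *A non-crossing pairing $\sigma$ satisfies $Z_\sigma/Z_{\rm unc}=\operatorname{Pf}(a_{ij}L_{ij})$ on all networks, for some constant antisymmetric matrix $(a_{ij})$, if and only if $p(\sigma)\le3$.*

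**Theorem 4.** *Consider the problem of computing $Z_\sigma$, given a network $G$ with rational conductances, a non-crossing partition $\sigma$, and a proper $p$-colouring. Let $\|G\|$ be the input size.*

1. *The problem can be solved by evaluating $(2n+1)^{\max(p-3,0)}$ Pfaffians of order less than $2n$, and hence in time $\|G\|^{O(p)}$.*
2. *It is #P-hard under Turing reductions, even for pairings on simple graphs with unit conductances.*
3. *Under the counting exponential time hypothesis #ETH, this restricted problem cannot be solved in time $\phi(p)\|G\|^{o(p)}$ for any function $\phi$.*

Sections 2–5 prove Theorem 1. Lemmas 5 and 6 are versions of known facts, proved here in the form we need. The main new ingredient is the orthogonality statement in Lemma 7.

## 2. A constant-term lemma

A *diagram* is a loopless multigraph on $\{1,\dots,p\}$ with no two edges $ac$ and $bd$ for $a<b<c<d$. For $a<b$ write $[ab]=\det(V_a,V_b)$. For a multigraph $D$, let $[D]$ be the product of the brackets of its edges.

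The Plücker relation
$$[ac][bd]=[ab][cd]+[ad][bc]\qquad(a<b<c<d)$$
*straightens* any product of brackets into a sum of diagram products with the same vertex degrees. The process terminates because each step decreases the total Euclidean length of the edges.

The next lemma is the polygon case of the proper Laurent monomial property of cluster algebras [CL].

**Lemma 5.** *Let $D$ be a diagram with all its edges in $T$, and let $D'$ be any diagram with the same degrees. Then $[D]$ is a monomial in $x$, and*
$$\operatorname{CT}\frac{[D']}{[D]}=\begin{cases}1&D'=D,\\0&D'\ne D.\end{cases}$$

*Proof.* If $p\le3$, all brackets equal $1$ and the degrees determine the diagram.

Let $p\ge4$ and use induction. Choose a triangle $a<b<c$ of $T$ with $c-a$ minimal. Then $a=b-1$ and $c=b+1$, and the variable $x_b$ occurs in no vector except $V_b$. We have
$$[ab]=x_b[ac],\qquad[bc]=[ac].$$

Suppose $D$ has $i_0$ edges $ab$ and $j_0$ edges $bc$. It has no other edges at $b$. Replace these edges by $i_0+j_0$ copies of $ac$, giving a diagram $D^-$ on the polygon without $b$. Then $[D]=x_b^{i_0}[D^-]$, which is a monomial by induction.

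Suppose $D'$ has $i$ edges $ab$, $j$ edges $bc$, and $k$ other edges $be_1,\dots,be_k$ at $b$. Equality of degrees gives $i+j+k=i_0+j_0$.

*Case $k=0$.* The same replacement gives $[D']=x_b^i[D'^-]$. The constant term vanishes unless $i=i_0$, and then also $j=j_0$. In that event $D'^-$ and $D^-$ have the same degrees, and they are equal exactly when $D'=D$. Induction applies.

*Case $k>0$.* Here $D'\ne D$. Let $D''$ consist of the edges of $D'$ that avoid $b$. It has no edge $ac$, since $ac$ crosses $be_1$.

Put $U=\{a,c,e_1,\dots,e_k\}$. No edge of $D''$ crosses a chord with both ends in $U$. Such an edge would separate $b$ from some $e\in U$, and so would cross $be$. This is impossible because $be$ is an edge of $D'$ or a side of the polygon.

Now
$$[D']=\pm x_b^i[ac]^{i+j}[D'']\prod_{r=1}^k\det(V_a+x_bV_c,V_{e_r}).$$
The coefficient of $x_b^{i_0-i}$ in the last product is a signed sum, possibly empty, of bracket products on $U$. In each of them $c$ has degree $i_0-i$ and $a$ has degree $j_0-j$. These degrees sum to $k$. So after straightening, each resulting diagram on $U$ has at most $k/2$ edges $ac$.

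Consequently, the coefficient of $x_b^{i_0}$ in $[D']$ is a linear combination of products $[D^*]$, where each $D^*$ is a diagram with the same degrees as $D^-$ and with at most $i+j+k/2$ edges $ac$. But $D^-$ has at least $i+j+k$ such edges. Hence every $D^*$ differs from $D^-$, and the constant term is zero by induction. ∎

We will also use the following correspondence. Colour a linearly ordered set of points by a weakly increasing function. For a perfect matching $Q$ of the points, let $\bar Q$ be the induced multigraph on the colours.

> **(∗)** The map $Q\mapsto\bar Q$ is a bijection from the non-crossing perfect matchings with no monochromatic pair to the diagrams whose degrees are the sizes of the colour classes.

For surjectivity, pull apart the edge ends at each vertex of a diagram. For injectivity, note that a left endpoint immediately followed by a right endpoint must be matched to it. So within each colour class, all right endpoints precede all left endpoints. Thus $\bar Q$ determines the set of left endpoints, and this set determines a non-crossing matching.

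## 3. Groves in the exterior algebra

Let $E=\{(u,y)\in\mathbb R^n\times\mathbb R^n:\sum_i y_i=0\}$, and let $e_i$ denote the standard basis vectors. Put
$$w_i^L=(e_i,-Le_i)\in E.$$
For a partition $\tau$ and a node $i$ in a block $B$ of $\tau$, put
$$w_i^\tau=\begin{cases}(1_B,0)&i=\min B,\\(0,\ e_i-e_{\min B})&\text{otherwise.}\end{cases}$$
The $w^\tau_i$ form a basis of the space $E_\tau$ of pairs $(u,y)$ such that, on each block of $\tau$, the function $u$ is constant and $y$ sums to zero.

The following identity is a form of the all-minors theorem [KW2, §8] and of Lam's Plücker expansion [L]. See also [CGS] for the Lagrangian viewpoint.

**Lemma 6.** $\displaystyle Z_{\rm unc}\;w_1^L\wedge\dots\wedge w_n^L=\sum_\tau Z_\tau\;w_1^\tau\wedge\dots\wedge w_n^\tau.$

*Proof.* Order the vertices with the nodes first. Work in the exterior algebra with two generators $\alpha_v,\beta_v$ for each vertex $v$. For an edge $e=vv'$ define the operator
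$$\mathcal D_e=(\beta_v-\beta_{v'})\wedge\Big(\frac{\partial}{\partial\alpha_v}-\frac{\partial}{\partial\alpha_{v'}}\Big).$$
These operators are commuting derivations of square zero. The automorphism
$$\exp\Big(\sum_e\gamma_e\mathcal D_e\Big)=\prod_e(1+\gamma_e\mathcal D_e)$$
sends $\alpha_v$ to $\alpha_v+(\Delta\beta)_v$. Hence
$$\bigwedge_v\big(\alpha_v+(\Delta\beta)_v\big)=\sum_F\Big(\prod_{e\in F}\gamma_e\mathcal D_e\Big)\bigwedge_v\alpha_v,\tag{4}$$
where $F$ runs over all sets of edges.

The product $\prod_{e\in F}\mathcal D_e$ vanishes if $F$ contains a cycle. For a forest, it depends only on the lattice spanned by the incidence vectors of the edges, because a change of lattice basis multiplies it by $(\pm1)^2$. We may therefore replace each tree $C$ by the star centred at its first vertex $r$.

In $\bigwedge_v\alpha_v$ we may also replace $\alpha_r$ by $\sum_{v\in C}\alpha_v$, which is annihilated by all the operators of these stars. Applying the operators then gives the wedge product with $\sum_{v\in C}\alpha_v$ in position $r$ and $\beta_v-\beta_r$ in each other position $v\in C$.

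Now set $\alpha_v=0$ for $v\in I$ in (4), and take the coefficient of the right-hand factor $\bigwedge_{v\in I}\beta_v$. Identify $(u,y)$ with $\sum_i(u_i\alpha_i+y_i\beta_i)$. On the left, Gaussian elimination gives $\det\Delta_{II}\,\bigwedge_i w_i^L$. On the right, a forest containing a tree without a node contributes zero. A grove of type $\tau$ contributes its weight times $\bigwedge_i w_i^\tau$. ∎

## 4. A Pfaffian attached to two matchings

Consider sequences $f=(f_0,\dots,f_{2n})$ with $f_0=f_{2n}=0$. Let $N$ be a non-crossing perfect matching of $\{1,\dots,2n\}$. Define $\Lambda_N$ to be the span of the indicator sequences of the intervals $\{a,\dots,b-1\}$, for $\{a<b\}\in N$. It has dimension $n$. Since $N$ is non-crossing,
$$f_{a-1}=f_b\quad\text{and}\quad f_a=f_{b-1}\qquad\text{for }f\in\Lambda_N,\ \{a<b\}\in N.\tag{5}$$

Take variables $t_1,\dots,t_{2n}$ and write $\langle N\rangle=\prod_{\{a<b\}\in N}(t_b-t_a)$. We use one classical fact.

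> The products $\langle Q\rangle$, over non-crossing perfect matchings $Q$, span the polynomials in $t_1,\dots,t_{2n}$ that are homogeneous of degree $n$, have degree at most one in each variable, and are invariant under simultaneous translation.

These polynomials are the highest-weight vectors of weight zero in the $2n$-th tensor power of the standard representation of $\mathrm{SL}_2$, that is, its invariants. The fact therefore follows from the first fundamental theorem and straightening [KR].

On pairs $(f,g)$ of sequences, define the 2-form
$$\Omega=\sum_{a=1}^{2n}t_a\,(f_{a-1}-g_a)\wedge(f_a-g_{a-1}).\tag{6}$$
Here $f_a$ and $g_a$ denote coordinate functions. Expanding gives
$$\Omega=\sum_{a=1}^{2n} t_a\,f_{a-1}\wedge f_a-\sum_{a=1}^{2n} t_a\,g_{a-1}\wedge g_a+\sum_{a=1}^{2n-1}(t_{a+1}-t_a)\,g_a\wedge f_a.\tag{7}$$

For non-crossing perfect matchings $N$ and $M$, let $P_{N,M}(t)$ be the Pfaffian of $\Omega$ restricted to $f\in\Lambda_N$, $g\in\Lambda_M$. We compute it in any rational basis, so it is defined up to a nonzero rational factor.

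**Lemma 7.** *The polynomial $P_{M,M}$ is a nonzero constant multiple of $\langle M\rangle$. If $N\ne M$, then $P_{N,M}$ is a linear combination of products $\langle Q\rangle$ with $Q$ non-crossing and $Q\ne M$.*

*Proof.* The Pfaffian is the coefficient of a fixed volume form in $\Omega^n/n!$, so it is homogeneous of degree $n$. Each summand of (6) has square zero, so it has degree at most one in each $t_a$.

By (5), the form $\sum_a f_{a-1}\wedge f_a$ vanishes on $\Lambda_N$: the two terms belonging to each pair of $N$ cancel. The same holds for $g$ on $\Lambda_M$. By (7), $P_{N,M}$ is therefore translation invariant.

We now use induction on $n$, the empty Pfaffian being $1$. Choose a pair $\{a,a+1\}\in N$, and let $\delta$ be the indicator sequence of $\{a\}$. Then $\delta\in\Lambda_N$, and $f_{a-1}=f_{a+1}$ on $\Lambda_N$. Put
$$\varphi=f_{a-1}-g_a=f_{a+1}-g_a.$$
Let $\Omega'$ be the sum of the terms of (6) with index other than $a$ and $a+1$. Then
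$$\Omega=\varphi\wedge\big(t_a(f_a-g_{a-1})-t_{a+1}(f_a-g_{a+1})\big)+\Omega'.$$

The expression for $\Omega'$ involves neither $f_a$ nor $g_a$. Every coordinate other than $f_a$ vanishes on the vector $(\delta,0)$. Hence any top-degree product of coordinates that omits $f_a$ is zero on $\Lambda_N\oplus\Lambda_M$. It follows that
$$\frac{\Omega^n}{n!}=(t_a-t_{a+1})\;\varphi\wedge f_a\wedge\frac{\Omega'^{\,n-1}}{(n-1)!}.\tag{8}$$

Thus $P_{N,M}=(t_{a+1}-t_a)P'$, where $P'$ involves only the other $2n-2$ variables. The polynomial $P'$ is translation invariant, homogeneous of degree $n-1$, and of degree at most one in each variable. Apply the classical fact to $P'$. It shows that $P_{N,M}$ is a combination of products $\langle Q\rangle$ with $\{a,a+1\}\in Q$. If $\{a,a+1\}\notin M$, we are done.

Suppose $\{a,a+1\}\in M$. Delete this pair from $N$ and $M$ to get $N'$ and $M'$. Deleting coordinate $a$ and merging the equal coordinates $a-1$ and $a+1$ gives a surjection
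$$\Lambda_N\oplus\Lambda_M\longrightarrow\Lambda_{N'}\oplus\Lambda_{M'}.$$
Its kernel has basis $(\delta,0),(0,\delta)$, on which $\varphi\wedge f_a$ takes the value $\pm1$. The form $\Omega'$ is the pull-back of the form (6) for $N',M'$, written in the remaining variables. By (8), $P'$ is a nonzero constant multiple of $P_{N',M'}$. Since $N'=M'$ exactly when $N=M$, induction completes the proof. ∎

## 5. Proof of Theorem 1

Define a 2-form on $E$ by $\Theta=\sum_i z_i\,u_i\wedge y_i$. For $w=(w_1,\dots,w_n)\in E^n$, let $\Phi(w)$ be the Pfaffian of the antisymmetric matrix, indexed like $S_\sigma$, with entries
$$(i,j):\ \Theta(w_i,w_j),\qquad(i,b^*):\ -\sum_k h_b(k)\,y_k(w_i),\qquad(a^*,b^*):\ 0.$$
The function $\Phi$ is multilinear and alternating in $w_1,\dots,w_n$. Direct substitution gives $\Phi(w^L)=\operatorname{Pf}S_\sigma$. So Lemma 6 gives
$$\operatorname{Pf}S_\sigma=\sum_{\tau\text{ non-crossing}}\frac{Z_\tau}{Z_{\rm unc}}\,\Phi(w^\tau).\tag{9}$$

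### Step 1: the term $\tau=\sigma$

We claim that
$$\Phi(w^\sigma)=\prod_{B\in\sigma}(z_{\max B}-z_{\min B}).\tag{10}$$

Write $r(j)$ for the least element of the block of $j$. Up to antisymmetry, the only possibly nonzero entries of the matrix are
$$(r(j),j):\ z_j-z_{r(j)},\qquad(b^*,j):\ h_b(j)-h_b(r(j)),$$
for nodes $j\ne r(j)$.

A block $B$ not containing $b$ lies in $(b^-,b)$, in $(b,b^+)$, or outside $[b^-,b^+]$. So on $B$, the value $h_b(j)$ is an affine function of $z_j$. We can therefore clear the entries $(b^*,j)$ with $j\in B$ by subtracting a multiple of row and column $\min B$ from row and column $b^*$. This preserves the Pfaffian.

On the block of $b$, the function $h_b$ is the indicator of $b$. After these operations, row $b^*$ thus has a single nonzero entry, namely $1$ in column $b$.

Exactly one term of the Pfaffian survives. It pairs each $b^*$ with $b$, and each $\min B$ with $\max B$. This pairing is non-crossing, so its sign is positive. This proves (10).

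### Step 2: partitions as matchings

Identify $E$ with the space of sequences of Section 4 by
$$f_{2i-1}=u_i,\qquad f_{2i}=y_1+\dots+y_i.$$
Given a non-crossing partition $\tau$, define a matching $\mu(\tau)$ of $\{1,\dots,2n\}$. A block $b_1<\dots<b_k$ contributes the pairs
$$\{2b_1-1,\,2b_k\}\qquad\text{and}\qquad\{2b_r,\,2b_{r+1}-1\}\quad(1\le r<k).$$
These pairs trace the boundaries of thin neighbourhoods of the blocks. So $\mu(\tau)$ is non-crossing and determines $\tau$.

The indicator sequence for a pair of the first kind has $u=1_{[b_1,b_k]}$ and $y=e_{b_1}-e_{b_k}$. For the second kind it has $u=1_{(b_r,b_{r+1})}$ and $y=e_{b_r}-e_{b_{r+1}}$. Both intervals are unions of blocks, so these vectors lie in $E_\tau$. Comparing dimensions gives
$$\Lambda_{\mu(\tau)}=E_\tau.$$

### Step 3: comparison of $\Phi$ with the Pfaffian of Section 4

Set $t_{2i-1}=t_{2i}=z_i$. The first two terms of (7) become $\Theta$ on the first summand and $-\Theta$ on the second. Summation by parts in the third term gives
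$$\Omega\big((f,0),(0,g)\big)=\sum_k\psi_g(k)\,y_k(f),\qquad\text{where }\ \psi_g(k)=\sum_{i<k}(z_k-z_i)\,y_i(g).\tag{11}$$

Over the field $\mathbb R(\zeta)$, consider the following vectors of $E_\sigma$, indexed by blocks $B$ and middle nodes $b$:
$$g^B=(1_B,0),\qquad\hat g^B=(0,\ e_{\max B}-e_{\min B}),\qquad g^b=\Big(0,\ \frac{e_b-e_{b^-}}{z_b-z_{b^-}}+\frac{e_b-e_{b^+}}{z_{b^+}-z_b}\Big).$$
These $n$ vectors form a basis. Indeed, within a block the $g^b$ are independent because their supports start at different nodes. They are all annihilated by $\sum_i z_iy_i$, whereas $\hat g^B$ is not. Substitution in (11) gives
$$\psi_{g^B}=0,\qquad\psi_{g^b}=-h_b.$$

Form the matrix of $\Omega$ on the vectors $w_1,\dots,w_n$ in the first summand and this basis in the second. Row $g^B$ has just one nonzero entry. It lies in column $\hat g^B$ and equals $-(z_{\max B}-z_{\min B})$.

Expanding along these rows removes all the indices $g^B$ and $\hat g^B$. We have $\Theta(g^a,g^b)=0$ for middle nodes $a,b$. So by (11), the remaining matrix is the one defining $\Phi(w)$, up to the order of its indices.

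Thus the Pfaffian is $\kappa\,\Phi(w)$ for some nonzero $\kappa\in\mathbb R(\zeta)$ independent of $w$. Passing to a fixed rational basis of $E_\sigma$ only changes $\kappa$. Taking $w=w^\tau$ and $w=w^\sigma$, and using these as the bases of $\Lambda_{\mu(\tau)}$ and $\Lambda_{\mu(\sigma)}$ in the first summand, we obtain
$$\frac{\Phi(w^\tau)}{\Phi(w^\sigma)}=\left.\frac{P_{\mu(\tau),\mu(\sigma)}}{P_{\mu(\sigma),\mu(\sigma)}}\right|_{t_{2i-1}=t_{2i}=z_i}.\tag{12}$$

### Step 4: constant terms

Give the points $2i-1$ and $2i$ the colour $\chi(i)$. Then $\overline{\mu(\sigma)}=D_\sigma$, which has no loops because the colouring is proper.

Let $\tau\ne\sigma$. By Lemma 7, the right side of (12) is a linear combination, with constant coefficients, of ratios $\langle Q\rangle/\langle\mu(\sigma)\rangle$ with $Q\ne\mu(\sigma)$. Such a ratio vanishes if $Q$ has a monochromatic pair. Otherwise, by (∗), $\bar Q$ is a diagram different from $D_\sigma$ with the same degrees.

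Now substitute the slopes. If $\nu_a$ is the first coordinate of $V_a$, then
$$\zeta_b-\zeta_a=\frac{[ab]}{\nu_a\nu_b}.\tag{13}$$
The factors $\nu_a$ cancel from the ratio because the degrees agree, leaving $[\bar Q]/[D_\sigma]$. By Lemma 5, this is a Laurent polynomial with constant term zero.

Finally, divide (9) by (10). The term $\tau=\sigma$ is $Z_\sigma/Z_{\rm unc}$. Every other term is a Laurent polynomial with constant term zero. ∎

## 6. Consequences

The response matrices of networks fill out a set with nonempty interior in the space of entries $(L_{ij})_{i<j}$ [CdV, CIM]. So a polynomial identity valid for all networks is an identity in these variables.

**Proof of Corollary 2.** Formula (2) follows from Theorem 1 and (13), since the factors $\nu_a$ cancel between numerator and denominator.

For (3) we use the substitution theorem of [KW1], with the sign as computed in [KW2, §6]. Replace $L_{ij}$ by $0$ when $i\equiv j\pmod 2$, and by $(-1)^{(|i-j|-1)/2}X_{ij}$ otherwise. The theorem says that this turns the polynomial $Z_\sigma/Z_{\rm unc}$ into $\operatorname{sgn}(\sigma)\widehat\Pr(\sigma)$. Here $\operatorname{sgn}(\sigma)$ is the sign of the permutation $\sigma(1),\sigma(3),\dots,\sigma(n-1)$ of the even nodes.

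After this substitution in (2), the entry in row $i=2r-1$ and column $j=2s$ is
$$(-1)^{r+s}\lambda_{\min(i,j),\max(i,j)}X_{ij}.$$
The Pfaffian is the determinant of these entries. The signs $(-1)^{r+s}$ do not affect the determinant, and reordering the columns absorbs $\operatorname{sgn}(\sigma)$. ∎

**Proof of Proposition 3.** If $p(\sigma)\le3$, use (2). Suppose instead that $p(\sigma)\ge4$ and that constants $a_{ij}$ exist.

Take a pair $\{i,i+1\}\in\sigma$, and restrict to networks in which these two nodes form an isolated unit edge. This gives a formula of the same kind for $\sigma$ with that pair deleted. A deletion lowers $p(\sigma)$ by at most one, so by repeating we may assume $p(\sigma)=4$.

Use a minimal colouring. The diagram $\bar\sigma$ contains all four sides of the square. Remove one copy each of $23$ and $14$, and add one copy each of $12$ and $34$. By (∗), the resulting diagram is $\bar\tau$ for some pairing $\tau$. By (2) and Lemma 5, the monomial $\prod_{\{i,j\}\in\tau}L_{ij}$ has coefficient zero in $Z_\sigma/Z_{\rm unc}$. Hence $a_{ij}=0$ for some $\{i,j\}\in\tau$.

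The colours of $i$ and $j$ are joined in $\bar\sigma$. So $\{i,j\}$ belongs to a pairing obtained from $\sigma$ by permuting nodes within colour classes. By (2), the monomial of that pairing has coefficient $\pm1$. This forces $a_{ij}\ne0$, a contradiction. ∎

**Proof of Theorem 4(1).** By (1), each $V_a$ has degree at most one in each variable. By Step 4, $[D_\sigma]R_\sigma$ is a linear combination of products of $n$ brackets. It is therefore a polynomial of degree at most $2n$ in each variable.

Evaluate it at all points with coordinates in $\{1,\dots,2n+1\}$. The slopes are distinct at these points, so each evaluation needs one numerical Pfaffian. Interpolation gives the coefficient of the monomial $[D_\sigma]$, which is $Z_\sigma/Z_{\rm unc}$. Multiply by $Z_{\rm unc}=\det\Delta_{II}$. ∎

## 7. Hardness

We prove parts (2) and (3) of Theorem 4 by one reduction from the permanent. We use two known results.

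- Computing the permanent of a $0/1$ matrix is #P-hard [V].
- #ETH asserts that, for some $c>0$, the satisfying assignments of a 3-CNF formula on $k$ variables cannot be counted in time $O(2^{ck})$. Under #ETH there is an $\eta>0$ such that permanents of $m\times m$ matrices over $\{-1,0,1\}$ cannot be computed in time $O(2^{\eta m})$. This follows from [DHMTW, Theorem 1.1] and the linear-size reduction proving [DHMTW, Theorem 1.3(i)].

Let $A$ be an $m\times m$ matrix over $\{-1,0,1\}$. We may assume it has no zero row or column. Suppose $m=qd$, and index the columns by pairs $(r,j)$ with $1\le r\le q$ and $0\le j<d$. We use $p=3q+2$ colours, and the triangulation $T$ whose diagonals all contain vertex $1$.

### Step 1: a graph that encodes the permanent

Build a graph $H$ as follows. For each row $i$, take two poles, of colours $1$ and $p$. For each $(r,j)$ with $A_{i,(r,j)}\ne0$, join these poles by a new path of length $4\cdot2^j+1$. The colours of its vertices, including the poles, are
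$$\underbrace{1,\ 3r-1,\ 3r,\ 3r+1}_{\text{repeated }2^j\text{ times}},\ \ 1,\ p.$$
Let $H_i$ be the component belonging to row $i$. Make all vertices of $H$ nodes, numbered so that the colours weakly increase. Their number is $n=O(m^22^d)$.

In a perfect matching of $H_i$, exactly one path is *active*: it uses its odd-numbered edges and covers both poles. The other paths use their even-numbered edges. So the perfect matchings of $H$ correspond to the functions $\pi$ from rows to columns with $A_{i,\pi(i)}\ne0$ for all $i$. Put
$$k_r(\pi)=\sum_{j}2^j\,\#\{i:\pi(i)=(r,j)\},\qquad W_r=\sum_j2^j\,\#\{i:A_{i,(r,j)}\ne0\}.$$
The matching corresponding to $\pi$ induces a diagram $D(\pi)$ on the colours, with the following edges, all of which lie in $T$:

| Edge | Multiplicity |
|---|---|
| $\{1,3r-1\}$ and $\{3r,3r+1\}$ | $k_r(\pi)$ |
| $\{3r-1,3r\}$ and $\{1,3r+1\}$ | $W_r-k_r(\pi)$ |
| $\{1,p\}$ | $m$ |

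Let $D$ be the diagram given by this table with every $k_r$ equal to $2^d-1$. Its multiplicities are nonnegative because $A$ has no zero column. Its degrees are the sizes of the colour classes. By (∗), there is a non-crossing pairing $\sigma$ with $\bar\sigma=D$.

We have $D(\pi)=D$ exactly when $\pi$ is a bijection. Indeed, writing $2^d-1$ as a sum of powers of two needs at least $d$ terms, with equality only for $1+2+\dots+2^{d-1}$. There are exactly $qd$ terms in total.

The Pfaffian sign of a perfect matching of $H$ is $\varepsilon$ times the product of the signs of its restrictions to the $H_i$. Here $\varepsilon$ is the sign of the permutation that sorts the nodes by component, keeping their order within each component.

Give every edge conductance $1$, except the last edge of each path. The last edge of the path for $i,(r,j)$ lies in exactly one perfect matching of $H_i$. Give it conductance $A_{i,(r,j)}$ times the sign of that matching.

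Let $L^H$ be the resulting matrix of conductances. By Lemma 5,
$$[x^\sigma]\operatorname{Pf}(\lambda_{ij}L^H_{ij})=\varepsilon\sum_{\pi:\,D(\pi)=D}\ \prod_iA_{i,\pi(i)}=\varepsilon\operatorname{per}A.\tag{14}$$

### Step 2: removing crossings

Draw $H$ in the disc, with its nodes in order on the boundary and its edges as chords in general position. Let $K$ be the number of edges of $H$.

Subdivide each edge into $K$ segments of conductance $1$, each containing at most one crossing. If the edge had conductance $-1$, also insert in series $2K$ uncrossed segments of conductance $-1$. Each resulting path has resistance $\pm K$, with the sign of the original edge. The Laplacian restricted to its internal vertices has determinant $\pm K\ne0$. So the response matrix is $L^H/K$ off the diagonal.

We remove crossings with a known mixed-sign star–mesh gadget; see [S]. Delete two crossing segments and put a new vertex at the crossing. Join it to each of the four ends by four parallel unit edges. Then join cyclically consecutive ends by edges of conductance $-1$. All of this can be drawn without crossings near the deleted segments.

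Eliminating the new vertex has pivot $16$, and creates conductance $4\cdot4/16=1$ between every two of the four ends. The negative edges cancel four of these six connections. The two that remain are the original segments.

We obtain a planar network $G$ with conductances $\pm1$, with $Z_{\rm unc}(G)\ne0$, and with response matrix $L^H/K$ off the diagonal. Formula (2) was proved for conductances of either sign. Together with (14) it gives
$$Z_\sigma(G)=\varepsilon\,K^{-n/2}\,Z_{\rm unc}(G)\operatorname{per}A.\tag{15}$$
The factor multiplying $\operatorname{per}A$ is nonzero and computable in time polynomial in the size of $G$.

### Step 3: removing weights

This step is the standard interpolation by parallel edges. Replace every conductance $-1$ by a variable $\xi$. Then $Z_\sigma$ is a polynomial in $\xi$ of degree at most the number of edges.

For a positive integer $\xi$, its value counts the groves of type $\sigma$ in the multigraph with $\xi$ parallel unit edges in place of each such edge. Interpolation recovers the value at $\xi=-1$.

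To make these multigraphs simple, subdivide every edge once. In a multigraph with $v$ vertices and $e$ edges, every grove of type $\sigma$ has $v-n/2$ edges. The midpoint of each unused edge can be attached to either end. So subdivision multiplies the count by the known factor $2^{e-v+n/2}$.

### Conclusion

We have computed $\operatorname{per}A$ in time $(m2^d)^{O(1)}$, using grove counts for a pairing with $3q+2$ colours on simple unweighted networks of size $(m2^d)^{O(1)}$. The implied constants are absolute.

Taking $d=1$ proves Theorem 4(2).

For part (3), suppose an algorithm runs in time $\phi(p)\|G\|^{o(p)}$. Fix $q$, and pad $A$ with an identity block so that $q$ divides $m$. The reduction computes $\operatorname{per}A$ in time $(m2^{m/q})^{o(q)}$, up to a factor depending only on $q$. For any $\eta>0$, this is $O(2^{\eta m})$ once $q$ is large enough. That contradicts #ETH. ∎
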